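\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\cluster}{\textnormal{\textsc{Cluster}}}
\newcommand{\clusterstar}{\textnormal{\textsc{Cluster}$^*$}}
\newcommand{\bins}{\textnormal{\textsc{Bins}}}
\newcommand{\binsstar}{\textnormal{\textsc{Bins}$^*$}}
\newcommand{\algobox}[2]{\begin{center}\fbox{\parbox{0.82\linewidth}{\textbf{Algorithm #1.} #2}}\end{center}}

\begin{document}

\title{Short Proofs for Optimal Uncoordinated Unique IDs}
\author{Claude}
\date{Autonomous unpublished manuscript}
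\maketitle

\begin{abstract}
The \defn{Uncoordinated Unique Identifiers Problem} (UUIDP) asks $n$ copies of one randomized algorithm to hand out a total of $d$ distinct IDs from $\{1,\dots,m\}$ without talking to each other. Dillinger, Farach-Colton, Tagliavini and Walzer proved that the best worst-case collision probability against oblivious adversaries is $\Theta(\min(1,nd/m))$, that adaptive adversaries cost at most a further logarithmic factor, and that the best competitive ratio is $\Theta(\log m)$ against either kind of adversary.

We give short, self-contained proofs of these results at full strength. Both lower bounds follow from the pigeonhole principle, applied to more instances than the universe has room for. The upper bound on the competitive ratio follows from one union bound, which covers oblivious and adaptive adversaries together.
\end{abstract}

\section{Introduction}

A distributed storage system must name its objects, and it is convenient to let each machine do so without consulting the others. Machines that run the same code can then be told apart only by their random choices, and two of them may produce the same name. How unlikely can such a \defn{collision} be made?

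Dillinger, Farach-Colton, Tagliavini and Walzer~\cite{DFTW} formalized this question as the UUIDP, motivated by ID generation in RocksDB. Their main result is a list of five bounds, which identify an algorithm that is optimal in the worst case, a variant that is nearly optimal against adaptive adversaries, and an algorithm with optimal competitive ratio.

Most of the difficulty lies in showing that \emph{every} algorithm collides with a certain probability. The original proof does this by finding the exactly optimal algorithm for equal demands and then analyzing it. We show that one need not know anything about the optimal algorithm. It is enough that disjoint subsets of $[m]:=\{1,\dots,m\}$ have total size at most $m$.

\subsection{Our results}

We reprove all five bounds, for the same algorithms and the same ranges of parameters. Three arguments account for the simplification.

\begin{itemize}
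\item \emph{The worst-case lower bound.} To study $n$ instances that produce $h$ IDs each, we run about $3m/h$ of them. Whatever they output, we can find about $m/h$ disjoint pairs that collide. A random choice of $n$ instances contains one of these pairs with probability $\Omega(\min(1,n^2h/m))$. This replaces the choice of an extremal algorithm, the shifting of probability mass, the non-uniform birthday inequality and the analysis of the resulting algorithm \cite[Theorem~2 and Lemmas~14--16]{DFTW}.

\item \emph{The competitive upper bound.} We compare both the algorithm and the optimum with the quantity $\sum_{i<j}\min(d_i,d_j)$, where $d_i$ is the number of requests to instance $i$. This replaces the rounding of demands, the rank distributions and the binomial inequalities \cite[Lemmas~19--22]{DFTW}. Capping the union bound at $1$ then makes the three-stage reduction from adaptive to oblivious adversaries \cite[Section~9]{DFTW} unnecessary.

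\item \emph{The competitive lower bound.} An algorithm with competitive ratio $c$ lets us collect $\Omega((m/c)\log m)-O(m)$ distinct IDs, so $c=\Omega(\log m)$. This replaces the marginal probabilities of IDs, the hard distribution on demands and the Cauchy--Schwarz estimate \cite[Lemmas~23 and~25]{DFTW}.
\end{itemize}

For the two worst-case upper bounds we keep the ideas of~\cite{DFTW} and shorten the calculations. No result of that paper is used without proof. We do not reprove its side results: the exact optimum for equal demands, the collision probability of $\bins(k)$, and the adaptive attack on \cluster.

\subsection{Related work}

The model, the algorithms and the theorems are due to Dillinger et al.~\cite{DFTW}, and theirs are the only earlier proofs we know of. We borrow three further ingredients from them: the way of counting unbalanced demands (their Lemma~18), the splitting of instances into independent groups (their Lemma~20), and a good algorithm for two given demands (their Lemma~24).

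Their mass-shifting argument belongs to the tradition of Zykov~\cite{Zykov} and of Motzkin and Straus~\cite{MS}. Ours follows another known method, in which a deterministic fact about a large sample is averaged to give an inequality for a few independent copies of a random variable; see Katona~\cite{Katona} and Alon and Yuster~\cite{AY}. Birthday bounds in which a general relation takes the place of equality also appear in \cite[Section~5.1.3]{Fei} and \cite[Lemma~5.12]{LW}. Those concern samples large enough to make a collision likely, whereas we also need the right order of magnitude when collisions are rare.

Our two probabilistic tools are standard, and we include their proofs. Lemma~\ref{lem:second} is a case of the Chung--Erd\H{o}s inequality~\cite{CE}. Lemma~\ref{lem:capped} is the stopping argument behind the conditional Borel--Cantelli lemma and Lenglart's inequality~\cite{Freedman,Lenglart}. The competitive lower bound uses the deletion method, familiar from probabilistic proofs of Tur\'an-type bounds~\cite{AS}.

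\subsection{Organization}

Section~\ref{sec:model} fixes the notation, and Section~\ref{sec:overview} describes the algorithms and states the five theorems. Sections~\ref{sec:fixed}--\ref{sec:comp-lower} prove them in order.

\section{Model and Definitions}
\label{sec:model}

We use the model of~\cite{DFTW}. Fix $m\ge2$. An \defn{algorithm} $\A$ is a probability distribution on the orderings of $[m]$. Each \defn{instance} of $\A$ draws an ordering independently and answers its $j$th request with the $j$th ID of that ordering. When we specify only the beginning of an ordering, the rest is arbitrary.

A \defn{demand profile} $D=(d_1,\dots,d_n)\in[m]^n$ sends $d_i$ requests to instance $i$. We write $p_\A(D)$ for the probability that two instances return a common ID, and $p_*(D):=\min_\A p_\A(D)$. The set of profiles with $n$ entries and sum $\|D\|_1=d$ is denoted by $\D_1(n,d)$.

\paragraph{Oblivious and adaptive adversaries.}
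An \defn{oblivious} adversary fixes its profile in advance. An \defn{adaptive} adversary $Z$ makes one request per step, to an old or a new instance, and sees the answer before deciding how to go on or whether to stop. Its collision probability is $p_\A(Z)$, and $D\sim Z$ denotes its random final profile. The class $\Adv(\D)$ consists of the adversaries that always stop with a profile in $\D$. Final profiles always have at least two entries.

\paragraph{Competitive ratio.}
The \defn{competitive ratios} of $\A$ for $\D$ and for $\Adv(\D)$ are, respectively,
\[
\sup_{D\in\D}\frac{p_\A(D)}{p_*(D)}
\qquad\text{and}\qquad
\sup_{Z\in\Adv(\D)}\frac{p_\A(Z)}{\E_{D\sim Z}[p_*(D)]}.
\]
The first is at most the second, since an adaptive adversary may ignore what it sees.

\paragraph{Notation.}
The symbols $O$, $\Omega$ and $\Theta$ hide absolute constants, and $\log$ has base $2$. We often use
\begin{equation}
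\label{eq:half}
1-\frac1{1+x}\ \ge\ \frac12\min(1,x)\qquad\text{for }x\ge0.
\end{equation}

\section{Overview}
\label{sec:overview}

\subsection{The Worst Case Against Oblivious Adversaries}

A \defn{run} of length $r$ is a sequence of $r$ IDs that are consecutive modulo $m$. The first algorithm uses a single run.

\algobox{\cluster}{Start at a uniformly random ID and count upwards modulo $m$.}

\begin{restatable}{theorem}{thmcluster}
\label{thm:cluster}
\textnormal{\cite[Theorem~1]{DFTW}}
For every $n\ge2$ and $D\in\D_1(n,d)$,
\[
p_{\cluster}(D)=\Theta\big(\min(1,nd/m)\big).
\]
\end{restatable}

On nearly all profiles, even an algorithm tailored to the profile gains at most a constant factor.

\begin{restatable}{theorem}{thmworst}
\label{thm:worst}
\textnormal{\cite[Theorem~6]{DFTW}}
Let $d\ge n\ge2$. At least a $(1-2^{-n})$-fraction of the profiles $D\in\D_1(n,d)$ satisfy
\[
p_*(D)=\Omega\big(\min(1,nd/m)\big).
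\]
\end{restatable}

\subsection{The Worst Case Against Adaptive Adversaries}

The first ID of \cluster{} reveals all later ones. The next algorithm limits this leak by moving to a new place whenever its demand has doubled.

\algobox{\clusterstar}{At request number $2^t$, for $t=0,1,2,\dots$, open a run of length $2^t$, chosen uniformly among those that avoid this instance's earlier runs. Answer requests $2^t,\dots,2^{t+1}-1$ with its IDs, in order.}

\begin{restatable}{theorem}{thmadaptive}
\label{thm:adaptive}
\textnormal{\cite[Theorem~8]{DFTW}}
Let $d\ge n\ge2$. If an adaptive adversary $Z$ makes $d$ requests to at most $n$ instances, and at most $m/(2\log m)$ requests to each, then
\[
p_{\clusterstar}(Z)\le\min\Big(1,\ \frac{16nd}{m}\log\Big(1+\frac dn\Big)\Big).
\]
\end{restatable}

\subsection{The Competitive Ratio}

Let $C:=\lceil\log m-\log\log m\rceil$ and $M:=2^{C-1}$, so that $m/(2\log m)\le M<m/\log m$. Since $C\le\log m$, we can fix $C$ disjoint \defn{chunks} of $M$ IDs, numbered $0,\dots,C-1$. We cut chunk $t$ into \defn{bins} of size $2^t$.

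\algobox{\binsstar}{At request number $2^t$, for $t=0,\dots,C-1$, open a uniformly random bin of chunk $t$. Answer requests $2^t,\dots,2^{t+1}-1$ with its IDs, in increasing order.}

This rule covers $2^C-1$ requests, and hence every demand below $m/\log m$.

\begin{restatable}{theorem}{thmupper}
\label{thm:upper}
\textnormal{\cite[Theorem~9 and Corollary~12]{DFTW}}
Let $\D$ be the set of profiles whose entries are all below $m/\log m$. Then \binsstar{} has competitive ratio $O(\log m)$ for $\Adv(\D)$, and therefore also for $\D$.
\end{restatable}

The logarithm cannot be avoided, even with two instances and an oblivious adversary.

\begin{restatable}{theorem}{thmlower}
\label{thm:lower}
\textnormal{\cite[Theorem~10]{DFTW}}
No algorithm has competitive ratio below $\frac1{24}\ln m$ for the set of profiles $(a,b)$ with $a,b\le\sqrt m$.
\end{restatable}

\section{Collision Probability of Cluster}
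\label{sec:fixed}

We start with a converse to the union bound.

\begin{lemma}
\label{lem:second}
Let $\calE_1,\dots,\calE_k$ be events with $\Pr[\calE_a\cap\calE_b]\le\Pr[\calE_a]\Pr[\calE_b]$ for $a\ne b$, and let $\mu:=\sum_a\Pr[\calE_a]$. The probability that none of them occurs is at most $1/(1+\mu)$.
\end{lemma}

\begin{proof}
The number $Y$ of events that occur has $\E[Y]=\mu$ and $\E[Y^2]\le\mu+\mu^2$. By Cauchy--Schwarz, $\mu^2\le\Pr[Y>0]\cdot\E[Y^2]$, so $\Pr[Y>0]\ge\mu/(1+\mu)$.
\end{proof}

\thmcluster*

\begin{proof}
If $d>m$, a collision is certain. Otherwise, wherever instance $i$ starts, exactly $d_i+d_j-1$ starting points of instance $j$ make the two collide. So this event has probability $(d_i+d_j-1)/m$, even given the starting points of all instances other than $j$. Of two different pairs, each has a member outside the other, and hence these events are pairwise independent. Their probabilities sum to a value between $(n-1)d/(2m)$ and $(n-1)d/m$. The union bound gives the upper estimate, and Lemma~\ref{lem:second} with~\eqref{eq:half} gives the lower one.
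\end{proof}

\section{Worst-Case Lower Bound for Oblivious Adversaries}

We first treat instances with a common demand, and then check that a typical profile has many entries of order at least $d/n$.

\subsection{Equal Demands}

The next lemma is the central step of the paper.

\begin{lemma}
\label{lem:equal}
Let $n\ge2$ instances of any algorithm receive at least $h$ requests each, where $h\in[m]$. The probability that no two of them collide is at most
\[
\Big(1+\frac{n(n-1)h}{9m}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
We look only at the first $h$ IDs of each instance. Let $\ell:=\lfloor m/h\rfloor$. By the pigeonhole principle, among any $\ell+1$ instances there are two that collide. In particular, we may assume $n\le\ell$.

Generate the $n$ instances in two stages: first run $N:=3\ell$ independent instances, and then select $n$ of them uniformly at random. The selection ignores the outputs, so the selected instances are distributed as $n$ independent instances.

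Fix any outcome of the first stage. As long as more than $\ell$ instances are unpaired, two of them collide and we can pair them up. Since $N=3\ell$, we can form $\ell$ disjoint colliding pairs in this way.

The second stage selects both members of a given pair with probability $\rho:=\frac{n(n-1)}{N(N-1)}$. It selects all members of two given pairs with probability $\rho\cdot\frac{(n-2)(n-3)}{(N-2)(N-3)}\le\rho^2$. By Lemma~\ref{lem:second}, the probability that it selects none of the $\ell$ pairs is at most $1/(1+\ell\rho)$. Finally,
\[
\ell\rho\ \ge\ \frac{n(n-1)}{9\ell}\ \ge\ \frac{n(n-1)h}{9m}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst}}

Call an entry of $D\in\D_1(n,d)$ \defn{small} if it is at most $d/(32n)$.

\begin{lemma}
\label{lem:count}
Let $2\le n\le d\le m$. At most a $2^{-n}$-fraction of the profiles in $\D_1(n,d)$ have $n/2$ or more small entries.
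\end{lemma}

\begin{proof}
Assume $d\ge32n$, as otherwise no entry is small. Since $d\le m$, the profiles are all the $\binom{d-1}{n-1}$ ways to write $d$ as an ordered sum of $n$ positive integers. Let $k:=\lceil n/2\rceil\le n-1$. To describe a profile with at least $k$ small entries, we choose the positions of $k$ of them, then their values, and then the other $n-k$ entries. So there are at most $2^n\big(\frac d{32n}\big)^k\binom{d-1}{n-1-k}$ such profiles. For $1\le j<n$ we have $\binom{d-1}{j-1}/\binom{d-1}{j}=\frac j{d-j}\le\frac{2n}d$. Applying this $k$ times bounds the fraction by
\[
2^n\Big(\frac d{32n}\Big)^k\Big(\frac{2n}d\Big)^k=2^n\,16^{-k}\le2^{-n}.\qedhere
\]
\end{proof}

\thmworst*

\begin{proof}
If $d>m$, then $p_*(D)=1$ for every $D$. Otherwise, by Lemma~\ref{lem:count}, it suffices to consider a profile in which $n'>n/2$ entries exceed $d/(32n)$. Then $n'\ge2$, so $n'(n'-1)\ge(n')^2/2\ge n^2/8$. Apply Lemma~\ref{lem:equal} to these $n'$ instances, with $h$ their least demand. Together with~\eqref{eq:half}, it gives
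\[
p_*(D)\ge\frac12\min\Big(1,\ \frac{n^2}{8}\cdot\frac d{32n}\cdot\frac1{9m}\Big)=\frac12\min\Big(1,\frac{nd}{2304\,m}\Big).\qedhere
\]
\end{proof}

\section{Worst-Case Upper Bound for Adaptive Adversaries}

We let an instance draw each run or bin at the moment it is opened. The \defn{history} at step $s$ consists of all random choices made in earlier steps, together with the adversary's choice of the $s$th request. Our only tool for handling adaptivity is a union bound with the cap at $1$ placed \emph{inside} the expectation. This placement will matter in Section~\ref{sec:comp-upper}.

\begin{lemma}
\label{lem:capped}
For every step $s$, let $\calE_s$ be an event and let $\lambda_s$ be a function of the history at step $s$ with $\Pr[\calE_s\mid\text{history at step }s]\le\lambda_s$. Once the game has stopped, $\calE_s$ does not occur and $\lambda_s=0$. Then $\Lambda:=\sum_s\lambda_s$ satisfies
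\[
\Pr\Big[\bigcup_s\calE_s\Big]\le2\,\E[\min(1,\Lambda)].
\]
\end{lemma}

\begin{proof}
Call step $s$ \emph{early} if $\lambda_1+\dots+\lambda_s\le1$. The history at step $s$ determines whether $s$ is early. So the probability that $\calE_s$ occurs at some early step is at most $\E\big[\sum_{s\text{ early}}\lambda_s\big]\le\E[\min(1,\Lambda)]$. The probability that some step is not early is $\Pr[\Lambda>1]$, which is also at most $\E[\min(1,\Lambda)]$.
\end{proof}

\thmadaptive*

\begin{proof}
Suppose an instance opens a run of length $r=2^t$. Then $r\le m/(2\log m)\le m/2$, so $t+1\le\log m$. Fewer than $r+r'$ starting points make the new run meet a given run of length $r'$. The instance's own $t$ earlier runs have total length below $r$, so they rule out at most $(t+1)r\le m/2$ starting points. Given the history, the new run therefore meets any particular earlier run of length $r'$ with probability at most $2(r+r')/m$.

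Let $\calE_s$ be the event that step $s$ opens a run that meets an earlier run. Every collision requires such an event. Let $\lambda_s$ be the sum of the above bounds over all earlier runs, or $0$ if step $s$ opens no run. If the game opens $R$ runs of total length $L$, then summing over all pairs of runs gives $\Lambda\le2RL/m$.

An instance with demand $d_i$ opens $\lceil\log(1+d_i)\rceil\le2\log(1+d_i)$ runs of total length at most $2d_i$, where $d_i=0$ for unused instances. Hence $L\le2d$ and, by concavity, $R\le2n\log(1+d/n)$. So $\Lambda\le(8nd/m)\log(1+d/n)$, and Lemma~\ref{lem:capped} finishes the proof.
\end{proof}

\section{Competitive Ratio Upper Bound for Both Kinds of Adversaries}
\label{sec:comp-upper}

We bound both $p_*(D)$ and the collision probability of \binsstar{} in terms of
\[
S(D):=\sum_{i<j}\min(d_i,d_j).
\]

\subsection{A Lower Bound for Every Profile}

\begin{lemma}
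\label{lem:general}
Every profile $D$ satisfies $p_*(D)\ge\frac12\min\big(1,\frac{S(D)}{72m}\big)$.
\end{lemma}

\begin{proof}
Sort the demands so that $d_1\ge\dots\ge d_n$, and put $d_j:=0$ for $j>n$. Cut the indices into consecutive groups of sizes $g=2,4,8,\dots$. The group of size $g$ ends at index $2g-2$. For any algorithm, Lemma~\ref{lem:equal} shows that this group has no internal collision with probability at most $1/(1+x_g)$, where
\[
x_g:=\frac{g(g-1)\,d_{2g-2}}{9m}.
\]
(The bound is trivial if $d_{2g-2}=0$.) The groups are independent, so
\[
1-p_*(D)\le\prod_g\frac1{1+x_g}\le\frac1{1+\sum_gx_g}.
\]
The ranges $2g-2\le j\le4g-3$ partition the indices $j\ge2$. Hence
\[
S(D)=\sum_{j\ge2}(j-1)d_j\le\sum_g2g\cdot4(g-1)\,d_{2g-2}=72m\sum_gx_g,
\]
and the claim follows from~\eqref{eq:half}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\thmupper*

\begin{proof}
Fix $Z\in\Adv(\D)$ and let $D$ be its final profile. Let $\calE_s$ be the event that step $s$ opens a bin that was opened before. A collision occurs exactly when some $\calE_s$ does. Given the history, $\calE_s$ has probability at most $\lambda_s:=u\cdot2^t/M$ if step $s$ opens a bin in chunk $t$ and $u$ other instances have already opened a bin in that chunk. For all other steps we take $\lambda_s:=0$.

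Instances $i$ and $j$ both open a bin in chunk $t$ if and only if $2^t\le\min(d_i,d_j)$. In that case the pair contributes $2^t/M$ to $\Lambda$, whichever of the two comes first. So in every play of the game,
\[
\Lambda=\sum_{i<j}\ \sum_{t:\,2^t\le\min(d_i,d_j)}\frac{2^t}M\ \le\ \frac{2S(D)}M\ \le\ 288\log m\cdot\frac{S(D)}{72m}.
\]
By Lemma~\ref{lem:general}, this implies $\min(1,\Lambda)\le576\log m\cdot p_*(D)$. Lemma~\ref{lem:capped} now gives
\[
p_{\binsstar}(Z)\le1152\log m\cdot\E_{D\sim Z}[p_*(D)].\qedhere
\]
\end{proof}

\subsection{The Reduction Between Adversaries}

Although we did not need it, the reduction \cite[Theorem~11]{DFTW} also follows from Lemma~\ref{lem:capped}, with the same constant. It applies to \binsstar, on the demands its rule covers, and to the algorithm $\bins(k)$. The latter fixes $\lfloor m/k\rfloor$ disjoint bins of size $k$, visits them in uniformly random order, lists each in increasing order, and ends with the leftover IDs.

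\begin{corollary}
For $\A=\binsstar$ or $\A=\bins(k)$, and for any set $\D$ of profiles, the competitive ratio for $\Adv(\D)$ is at most $4$ times the competitive ratio for $\D$.
\end{corollary}

\begin{proof}
Let $\calE_s$ be the event that the first collision happens at step $s$, and let $\lambda_s$ be its exact probability given the history. Suppose that there is no collision before step $s$, and that this step changes the profile from $D'$ to $D''$. The instances hold distinct bins, so the request can collide only if it opens a bin. (An instance that reaches the leftover IDs holds all bins and is therefore alone.) If it does open a bin, $\lambda_s$ is the fraction of its candidate bins that other instances hold.

Thus $\lambda_s$ depends only on $D'$ and $D''$. It takes the same value for an oblivious adversary, so $1-p_\A(D'')=(1-\lambda_s)(1-p_\A(D'))$. After the first collision $\lambda_s=0$, and further requests cannot lower $p_\A$. The final profile $D$ therefore satisfies
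\[
1-p_\A(D)\le\prod_s(1-\lambda_s)\le\frac1{1+\Lambda}.
\]
By~\eqref{eq:half}, $\min(1,\Lambda)\le2p_\A(D)$. Lemma~\ref{lem:capped} gives $p_\A(Z)\le4\,\E_{D\sim Z}[p_\A(D)]$ for every $Z\in\Adv(\D)$, which implies the claim.
\end{proof}

\section{Competitive Ratio Lower Bound for Oblivious Adversaries}
\label{sec:comp-lower}

The last theorem concerns only two instances, but we again run many. If pairs collided too rarely, the instances would produce more than $m$ distinct IDs.

\thmlower*

\begin{proof}
Let $k:=\lfloor\sqrt m\rfloor\le m/2$, and let $1\le a\le b\le k$. Reserve $b-a$ IDs, and form $\lfloor(m-b+a)/a\rfloor\ge m/(2a)$ disjoint bins of size $a$ from the others. Consider the algorithm that lists a uniformly random bin and then the reserved IDs. On the profile $(a,b)$ it collides only if both instances pick the same bin, so $p_*((a,b))\le2a/m$. An algorithm $\A$ with competitive ratio $c$ therefore satisfies
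\begin{equation}
\label{eq:pair}
p_\A\big((a,b)\big)\le\frac{2ca}m\qquad\text{for all }1\le a\le b\le k.
\end{equation}

Put $\beta:=m/(4c)$, and run $\lfloor\beta\rfloor$ instances of $\A$ with the non-increasing demands $d_j:=\min(k,\lfloor\beta/j\rfloor)$. Discard every instance that collides with one of smaller index. By~\eqref{eq:pair} and the union bound, instance $j$ is discarded with probability at most $j\cdot2cd_j/m\le2c\beta/m=1/2$. The remaining instances have disjoint outputs, so their total demand is always at most $m$. Taking expectations gives $\sum_jd_j\le2m$.

For each $h\in[k]$, exactly $\lfloor\beta/h\rfloor$ of the demands are at least $h$. Hence
\[
2m\ \ge\ \sum_jd_j\ =\ \sum_{h=1}^k\Big\lfloor\frac\beta h\Big\rfloor\ \ge\ \beta\ln(k+1)-k\ \ge\ \frac{m\ln m}{8c}-m,
\]
that is, $c\ge\frac1{24}\ln m$.
\end{proof}

\begin{thebibliography}{11}
\bibitem{Freedman}
D.~Freedman.
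Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\emph{Ann. Probab.}, 1(6):910--925, 1973.
\end{thebibliography}

\end{document}
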